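\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Barenblatt solutions and $p$-Brownian motion on manifolds]{Barenblatt solutions and $p$-Brownian motion on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

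\begin{abstract}
We develop a nonlinear heat kernel theory for the Leibenson equation $\partial_tu=\Delta_pu^m$, in the whole slow diffusion range, on complete manifolds with volume doubling and a $p$-Poincar\'e inequality. These include all manifolds of nonnegative Ricci curvature. Our main result is a nonlinear version of Nash's theorem: any two solutions of equal mass merge in $L^1$, at a universal logarithmic rate if their data have bounded support. For $p>2$ the logarithm cannot be removed. Consequently, every point carries a unique Barenblatt solution, which attracts all solutions of mass one. We prove two-sided bounds for it and show that they characterize doubling and the Poincar\'e inequality. As applications, we construct Riemannian $p$-Brownian motion for $p\geq4$, determine the scale of its radial process, and characterize lower Ricci bounds through Wasserstein distances of Barenblatt solutions.
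\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aims}
The \emph{$p$-Brownian motion} of Barbu--Rehmeier--R\"ockner \cite{BRR} and the more general \emph{Leibenson process} of Barbu--Grube--Rehmeier--R\"ockner \cite{BGRR} are diffusions on $\R^n$ whose marginals form the Barenblatt solution of
\begin{equation}\label{Eq:L}
\partial_tu=\Delta_pu^m,\qquad\text{where }p>1\text{ and }\delta:=m(p-1)-1>0.
\end{equation}
The former corresponds to $m=1$. Braun \cite{Braun} analyzed their radial parts and asked whether they admit a theory on Riemannian manifolds comparable to that of Brownian motion.

Such a theory needs a substitute for the Barenblatt solution. One has to know that it is unique, how large it is, and whether it says anything about other solutions, which cannot be built from it by superposition. We answer these questions for all $p$ and $m$ in \eqref{Eq:L}.
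\begin{itemize}
\item Under volume doubling and a $p$-Poincar\'e inequality, we prove that \eqref{Eq:L} forgets its initial datum at a universal rate. The rate is logarithmic, and necessarily so if $p>2$.
\item We deduce that Barenblatt solutions exist, are unique, and govern the large time behavior of all solutions of finite mass.
\item We show that two-sided bounds for them are equivalent to our two geometric hypotheses.
\item We apply this to $p$-Brownian motion, its radial process, and Ricci curvature.
\end{itemize}

\subsection{Nonlinear diffusion}
On $\R^n$, convergence to the Barenblatt solution is due to Friedman--Kamin \cite{FK} for $p=2$ and to Kamin--V\'azquez \cite{KV} for $m=1$; for rates in the doubly nonlinear case, cf.~Agueh--Blanchet--Carrillo \cite{ABC} and the references therein. These arguments use spatial dilations and the explicit profile. A general manifold has neither. For $p\neq2$, linear potential theory is unavailable as well.

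On manifolds, existence, finite propagation speed, and upper bounds for \eqref{Eq:L} were studied by Grigor'yan--S\"urig \cite{GS}, Grigor'yan--Sun--S\"urig \cite{GSS}, and S\"urig \cite{S1,S2}. Fundamental solutions for $p=2$ in negative curvature are treated by V\'azquez \cite{V} and Grillo--Muratori--Punzo \cite{GMP}. Barenblatt-type bounds for Euclidean $p$-Laplace equations with measurable coefficients are due to B\"ogelein--Ragnedda--Vernier Piro--Vespri \cite{BRVV}. Closest to our setting, Elenius--Kinnunen \cite{EK} characterized doubling and the $p$-Poincar\'e inequality by the parabolic Harnack inequality in the borderline case $\delta=0$, and Elenius \cite{E} characterized intrinsic Harnack inequalities for slow diffusion.

\subsection{The heat kernel in Riemannian geometry}
Three linear results serve as our model. First, the Gaussian bounds of Li--Yau \cite{LY} are equivalent to doubling and the $2$-Poincar\'e inequality, by Grigor'yan \cite{G} and Saloff-Coste \cite{SC}. Second, under these conditions the heat kernel obeys
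\begin{equation}\label{Eq:Nash}
\Vert p_t(x,\cdot)-p_t(y,\cdot)\Vert_1\leq C\,\big[\sfd(x,y)/\sqrt t\,\big]^\alpha.
\end{equation}
This estimate goes back to Nash \cite{Nash}. In nonnegative Ricci curvature it expresses the coupling property of Kendall \cite{Kendall} and Cranston \cite{Cranston}, and it makes the heat kernel an attractor, cf.~Grigor'yan--Papageorgiou--Zhang \cite{GPZ}. Third, Wasserstein distances of heat kernels detect lower Ricci bounds, by von Renesse--Sturm \cite{vRS}.

The usual proof of \eqref{Eq:Nash} subtracts the common part of two solutions and iterates. This is not possible for \eqref{Eq:L}. The difference of two solutions solves a linear equation whose diffusivity degenerates at unknown critical sets and free boundaries, and Harnack inequalities for the individual solutions do not control it.

\subsection{Main results}
Let $M$ be a complete, connected Riemannian manifold without boundary, with distance $\sfd$ and a measure $\mu$ with smooth positive density. Divergences and integrals refer to $\mu$. Put $V(x,r):=\mu(B(x,r))$. Our hypotheses are that for every ball $B=B(x,r)$ and every smooth $f$,
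\begin{gather}
V(x,2r)\leq C_D\,V(x,r),\tag{VD}\label{VD}\\
\fint_B|f-f_B|\leq C_P\,r\,\Big[\fint_{C_PB}|\nabla f|^p\Big]^{1/p},\tag{PI}\label{PI}
\end{gather}
where $f_B$ is the mean of $f$ on $B$. A constant is \emph{structural} if it depends only on $p$, $m$, $C_D$, and $C_P$. If $\Ric\geq0$ and $\mu$ is the volume measure, both hypotheses hold with dimensional constants, by the Bishop--Gromov inequality and Buser \cite{Buser}. Set
\[
T(x,r):=r^p\,V(x,r)^\delta,
\]
and let the \emph{Barenblatt radius} $R(x,\cdot)$ be the inverse function of $T(x,\cdot)$. Let $\sfh_\bullet$ be the $L^1$-contraction semigroup of \eqref{Eq:L}, cf.~Proposition \ref{Pr:Flow}. Our main result is the nonlinear counterpart of \eqref{Eq:Nash}.

\begin{theorem}[Loss of memory]\label{Th:Main}
Assume \eqref{VD} and \eqref{PI}. There are structural constants $C,\alpha>0$ such that for all probability densities $f_1$ and $f_2$ vanishing outside a ball $B(o,r)$ and every $t>0$,
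\begin{equation}\label{Eq:Main}
\Vert\sfh_tf_1-\sfh_tf_2\Vert_1\leq C\,\Big[\log\Big(2+\frac{R(o,t)}r\Big)\Big]^{-\alpha}.
\end{equation}
\end{theorem}

For $p>2$, the power law in \eqref{Eq:Nash} is false.

\begin{proposition}[Necessity of the logarithm]\label{Pr:Sharp}
Let $p>2$ and $\alpha>1/(p-2)$. There is a weighted real line satisfying \eqref{VD} and \eqref{PI} on which \eqref{Eq:Main} fails for every $C$.
\end{proposition}

A \emph{Barenblatt solution} with pole $x$ is a solution, in the sense of Definition \ref{Def:Sol}, consisting of probability densities that converge weakly to the Dirac mass at $x$ as $t\to0$.

\begin{theorem}[Existence, uniqueness, and attraction]\label{Th:Baren}
Assume \eqref{VD} and \eqref{PI}. Every $x\in M$ is the pole of exactly one Barenblatt solution $w^x$. Every probability density $f$ satisfies
\[
\lim_{t\to\infty}\Vert\sfh_tf-w^x(t)\Vert_1=0.
\]
Moreover, $\Vert w^x(t)-w^y(t)\Vert_1\leq C\,[\log(2+R(x,t)/\sfd(x,y))]^{-\alpha}$ whenever $x\neq y$.
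\end{theorem}

Other masses are covered by the scaling $u\mapsto\lambda u(\lambda^\delta t)$. To our knowledge, for $p\neq2$ the convergence is new already in nonnegative Ricci curvature.

To describe $w^x$, put $p':=p/(p-1)$, $\gamma:=(p-1)/\delta$, and
\[
\sfb^x_r:=\frac1{V(x,r)}\,\Big[2-\Big(\frac{\sfd(x,\cdot)}r\Big)^{p'}\Big]_+^\gamma.
\]

\begin{theorem}[Characterization of two-sided bounds]\label{Th:Char}
The following are equivalent.
\begin{enumerate}
\item[(i)] The conditions \eqref{VD} and \eqref{PI} hold.
\item[(ii)] There is $C\geq1$ such that every $x\in M$ is the pole of a Barenblatt solution with
\[
C^{-1}\,\sfb^x_{R(x,t)/C}\leq w^x(t)\leq C\,\sfb^x_{CR(x,t)}\quad\text{for every }t>0.
\]
\end{enumerate}
\end{theorem}

In particular, (ii) does not depend on $m$ and is stable under bi-Lipschitz changes of the metric. Unlike the Harnack inequalities of \cite{EK,E}, it involves only one solution for each point.

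We outline the proof of Theorem \ref{Th:Main}. By B\'enilan--Crandall \cite{BC}, the function $U(s)=e^{s/\delta}u(e^s)$ is nondecreasing in $s$ and solves an autonomous equation. We compare $U_1$ with \emph{all} translates $U_2(\cdot+a)$, an idea akin to the adapted entropies of Audusse--Perthame \cite{AP}. Suppose that, on a long time interval, the corresponding $L^1$-distances barely decrease. A parabolic version of the Picone-type inequality of D\'iaz--Sa\'a \cite{DS} then shows that for most $a$, the layer in which $U_1$ and $U_2(\cdot+a)$ nearly agree has little mass and little energy. For $p\leq2$ this contradicts the Poincar\'e inequality. For $p>2$ it implies that both signs of $U_1-U_2(\cdot+a)$ persist in a fixed ball. At late times both solutions are almost constant on that ball, so two different values of $a$ force $U_2$ to almost stop growing there. This contradicts the pointwise bounds. Autonomy and homogeneity of \eqref{Eq:L} are essential throughout.

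\subsection{Estimates for the radial process}
Following \cite{BRR,BGRR}, a \emph{Leibenson process} starting at $o$ is a continuous process $X$ in $M$ with marginals $w^o(t)\,\mu$ that solves the martingale problem for
\[
\sfa\,\Delta+\nabla\sfa\cdot\nabla,\qquad\sfa:=m^{p-1}\,|\nabla w^o|^{p-2}\,(w^o)^{(m-1)(p-1)},
\]
where $(\sfa+|\nabla\sfa|)\,w^o$ is required to be integrable on $(0,t)\times M$ for every $t$. For $m=1$ we speak of $p$-Brownian motion. We construct it for $p\geq4$ in Theorem \ref{Th:pBM}. This is the range in which Barbu--R\"ockner \cite{BR} treat compactly supported Lipschitz data on $\R^n$.

Corollary \ref{Cor:Radial} shows that the radial process has size $R(o,t)$ and extends the exit time estimates of \cite{Braun} to manifolds. It also shows that the classical comparison principle for radial processes breaks down. On a noncompact manifold with $\Ric\geq0$ and less than Euclidean volume growth, the process escapes \emph{faster} than on $\R^n$, by an unbounded factor. Ricci curvature is nevertheless visible at short times: Theorem \ref{Th:Ricci} gives a characterization of the kind suggested in \cite[\S1.6]{Braun}.

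\subsection{Outlook}
We do not determine the best exponent in \eqref{Eq:Main}, nor whether a power law holds when $p\leq2$ or $\Ric\geq0$. We solve the martingale problem only for $m=1$ and $p\geq4$, and we do not address its uniqueness or the nonlinear Markov property. Theorems \ref{Th:Main}, \ref{Th:Baren}, and \ref{Th:Char} do not depend on these questions.

\section{Preliminaries}

Unless stated otherwise, $c$ and $C$ are positive structural constants that may change from line to line, and $\lesssim$ and $\asymp$ hide such constants. Suprema and infima of functions are essential. We write $\scrF:=W^{1,p}(M)\cap L^\infty(M)$ and $A(\xi):=|\xi|^{p-2}\xi$. Recall
\begin{equation}\label{Eq:A}
\begin{split}
(A(\xi)-A(\eta))\cdot(\xi-\eta)&\asymp(|\xi|+|\eta|)^{p-2}\,|\xi-\eta|^2,\\
|A(\xi)-A(\eta)|&\asymp(|\xi|+|\eta|)^{p-2}\,|\xi-\eta|.
\end{split}
\end{equation}

\subsection{The Leibenson flow}
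This subsection uses neither \eqref{VD} nor \eqref{PI}.

\begin{definition}[Solution]\label{Def:Sol}
A \emph{solution} is a nonnegative $u\in W^{1,\infty}_{\mathrm{loc}}((0,\infty);L^1(M))$ such that $u^m$ is bounded in $\scrF$ on compact time intervals and, for a.e.~$t$ and every $\varphi\in\scrF$,
\[
\int\varphi\,\partial_tu=-\int A(\nabla u^m)\cdot\nabla\varphi.
\]
\end{definition}

\begin{lemma}[Kato's inequality]\label{Le:Kato}
Let $v_1,v_2\in\scrF$ with $F_i:=\Delta_pv_i\in L^1$. Put $E:=\{v_1>v_2\}$ and $\Gamma:=\int_E(F_2-F_1)$. Then $\Gamma\geq0$, and every nonnegative $\varphi\in\scrF$ satisfies
\[
-\Gamma\,\Vert\varphi\Vert_\infty\leq\int_E\big[(F_1-F_2)\,\varphi+(A(\nabla v_1)-A(\nabla v_2))\cdot\nabla\varphi\big]\leq0.
\]
\end{lemma}

\begin{proof}
Test with $\varphi\min\{(v_1-v_2)_+/\eps,1\}$, use monotonicity of $A$, and let $\eps\to0$. This proves the upper bound for all nonnegative $\varphi\in\scrF+\R$. Apply it to $1$ and to $\Vert\varphi\Vert_\infty-\varphi$.
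\end{proof}

\begin{proposition}[Basic properties]\label{Pr:Flow}
For every nonnegative $f\in L^1\cap L^\infty$ there is a unique solution $\sfh_\bullet f$ tending to $f$ in $L^1$ as $t\to0$. For all solutions, $\Vert(u_1-u_2)_+\Vert_1$ and $\Vert u\Vert_\infty$ are nonincreasing in time, and $t^{1/\delta}u(t)$ is nondecreasing. For a.e.~$t$ and every $\phi\in\scrF+\R$,
\begin{gather}
\int|\nabla u^m|^p\leq\frac1{\delta t}\int u^{m+1},\label{Eq:Energy}\\
\frac{\mathrm d}{\mathrm dt}\int|\phi|^p\,u^{m+1}\leq C_{p,m}\int u^{mp}\,|\nabla\phi|^p.\label{Eq:Local}
\end{gather}
In particular, $\sfh_\bullet$ extends to a contraction semigroup on the nonnegative functions in $L^1$.
\end{proposition}

\begin{proof}
This is classical, cf.~\cite{BC,BG} and also \cite{S1}; we recall the argument. Lemma \ref{Le:Kato} gives contraction and uniqueness. Testing with $\min\{(u^m-k)_+/\eps,1\}$ gives the maximum principle. For $\lambda\geq1$, comparison yields $\lambda u(\tau+\lambda^\delta t)\geq u(\tau+t)$. As $\tau\to0$ we obtain the monotonicity of $t^{1/\delta}u$, and with it $\Vert\partial_tu\Vert_1\leq2\Vert u\Vert_1/(\delta t)$. Testing with $u^m$ gives \eqref{Eq:Energy}. Testing with $|\phi|^pu^m$ and using Young's inequality gives \eqref{Eq:Local}.

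For existence, consider $-\Delta_pu^m$ on those nonnegative $u\in L^1$ with $u^m\in\scrF$ and $\Delta_pu^m\in L^1$. It is accretive by Lemma \ref{Le:Kato}. Its resolvent is obtained on $L^1\cap L^\infty$ by convex minimization; it preserves order, does not increase the $L^1$- and $L^\infty$-norms, and tends to the identity. By Crandall--Liggett \cite{CL}, the implicit Euler scheme converges in $L^1$ to a curve $u$, for which the scaling argument above remains valid. Let first $f$ lie in the domain. Then the $p$-Laplacians of the approximations are bounded in $L^1$. Hence their gradients are bounded in $L^p$ and, by testing with truncated differences \cite{BM}, converge locally in measure. So $u$ solves \eqref{Eq:L} weakly. The discrete energy inequality gives $\iint|\partial_tu^{(m+1)/2}|^2\leq C_{p,m}\int|\nabla f^m|^p$. Together with the monotonicity of $t^{1/\delta}u$, this makes $u$ locally absolutely continuous in time at a.e.~point. Thus $u$ is a solution. At positive times all these bounds depend only on $\Vert f\Vert_1$ and $\Vert f\Vert_\infty$, so the same limiting argument covers general $f$.
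\end{proof}

The \emph{logarithmic form} of a solution $u$ is $U(s):=e^{s/\delta}u(e^s)$. It obeys
\begin{equation}\label{Eq:U}
\Delta_pU^m=\partial_sU-\frac U\delta,\qquad\partial_sU\geq0,\qquad\int|\nabla U^m|^p\leq\frac1\delta\int U^{m+1}.
\end{equation}
Every translate $U(\cdot+a)$ is again the logarithmic form of a solution. We will often use the identity $mp=m+1+\delta$.

\subsection{Geometric consequences and normalization}
From now on we assume \eqref{VD} and \eqref{PI}, except when proving that they follow from Theorem \ref{Th:Char}(ii). There is a structural $N>0$ with $V(x,r')\lesssim(r'/r)^N\,V(y,r)$ whenever $r,\sfd(x,y)\leq r'$. With $\beta:=p+N\delta$, this gives
\begin{equation}\label{Eq:R}
\lambda^{1/\beta}\lesssim\frac{R(x,\lambda t)}{R(x,t)}\leq\lambda^{1/p}\quad\text{for }\lambda\geq1.
\end{equation}
By Haj\l asz--Koskela \cite[\S\S5, 9]{HK}, there is a structural $\chi>1$ such that on every ball $B$ of radius $r$,
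\begin{equation}\label{Eq:Sob}
\Big[\fint_B|f-f_B|^{p\chi}\Big]^{1/\chi}\lesssim r^p\fint_B|\nabla f|^p.
\end{equation}

Given $o$ and $t_0=T(o,r)$, divide distances by $r$ and the measure by $V(o,r)$, and replace $u$ by $V(o,r)\,u(t_0\,\cdot)$. This preserves \eqref{Eq:L}, masses, \eqref{VD}, and \eqref{PI}. Afterwards $t_0=R(o,1)=V(o,1)=1$. We call this \emph{normalizing at time $t_0$}.

\section{Pointwise estimates}

The estimates of this section are of De Giorgi--Moser type. Versions of Lemma \ref{Le:Prop} appear in \cite{GS,S1}, and spreading positivity in logarithmic time is an idea of DiBenedetto--Gianazza--Vespri \cite{DGV}. Monotonicity of $U$ lets us give short, essentially elliptic proofs.

\subsection{Upper bounds}

\begin{lemma}[Mean value inequality]\label{Le:MV}
For every solution $u$, every $t>0$, and every ball $B$ of radius $\rho$,
\[
\sup_{B/2}u(t)\lesssim\fint_Bu(t)+\Big[\frac{\rho^p}t\Big]^{1/\delta}.
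\]
\end{lemma}

\begin{proof}
Put $k:=(\rho^p/t)^{1/\delta}$ and $v:=u(t)^m+k^m$. For a.e.~$t$,
\[
-\Delta_pv\leq\frac u{\delta t}\leq\frac{v^{p-1}}{\delta\rho^p}.
\]
Moser's iteration for such subsolutions, cf.~Serrin \cite{Serrin} and \cite[Ch.~3]{HKM}, uses only \eqref{VD} and \eqref{Eq:Sob}. It gives $\sup_{B/2}v^q\leq C_q\fint_Bv^q$ for every $q>0$. Take $q=1/m$. The claim extends to every $t$ by continuity in $L^1$.
\end{proof}

\begin{lemma}[Finite propagation]\label{Le:Prop}
If $f\in L^1$ and $0\leq f\leq H$, then $\sfh_\tau f$ vanishes outside the $C(\tau H^\delta)^{1/p}$-neighborhood of the support of $f$.
\end{lemma}

\begin{proof}
Let $u:=\sfh_\bullet f$ and fix $x$. Call $(r,h)$ admissible if $f=0$ on $B(x,r)$, $u\leq h$ on $(0,\tau]\times B(x,r)$, and $\tau h^\delta\leq c_*r^p$. We claim that $(r/4,4^{-p/\delta}h)$ is then admissible, provided $c_*$ is a small structural constant.

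Fix $t\leq\tau$, put $\eps:=th^\delta r^{-p}\leq c_*$, and fix an integer $j>2N/p$. Applying \eqref{Eq:Local} with $j$ nested cutoffs and using $u^{mp}\leq h^\delta u^{m+1}$, we get
\[
\fint_{B(x,r/2)}u(t)^{m+1}\lesssim\eps^j\,h^{m+1}.
\]
Lemma \ref{Le:MV} on balls of radius $\eps^{2/p}r$ now yields
\[
u(t)\lesssim\big[\eps^{(j-2N/p)/(m+1)}+\eps^{1/\delta}\big]\,h\quad\text{on }B(x,r/4),
\]
which proves the claim. If $x$ lies outside the stated neighborhood, some pair $(r,H)$ is admissible. By iteration, $u(\tau,x)=0$ whenever $x$ is a Lebesgue point of $u(\tau)$.
\end{proof}

In particular, $\sfh_\bullet$ conserves mass, first for bounded data of bounded support and then by density.

\subsection{Two-sided bounds}

\begin{lemma}[Growth lemma]\label{Le:Growth}
For every $\nu\in(0,1)$ there is $\theta\in(0,1/4)$, depending only on $\nu$ and structural constants, with the following property. Let $B$ be a ball of radius $r$, and let $(f_\tau)_{\tau\in[0,1]}$ be a nondecreasing family of nonnegative functions on $2B$. Suppose that for a.e.~$\tau$ we have $f_\tau\in W^{1,p}(2B)$ and $r^p\Delta_pf_\tau\leq h_\tau$ weakly, where $h\geq0$ is integrable and
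\begin{equation}\label{Eq:h}
\int_0^1h_\tau\,1_{\{f_\tau<1\}}\dd\tau\leq\theta^p\quad\text{a.e.~on }2B.
\end{equation}
If $\mu(B\cap\{f_0\geq1\})\geq\nu\mu(B)$, then $f_1\geq\theta$ on $B/2$.
\end{lemma}

\begin{proof}
By \eqref{Eq:h}, there is $\tau\leq1/2$ at which the differential inequality holds and $\int_{2B\cap\{f_\tau<1\}}h_\tau\leq2\theta^p\mu(2B)$. Test with $[(f_\tau+\theta)^{1-p}-(1+\theta)^{1-p}]_+\,\phi^p$, where $\phi$ is a cutoff of $B$ in $2B$. By Young's inequality, $G:=\log_+[(1+\theta)/(f_\tau+\theta)]$ satisfies $r^p\fint_B|\nabla G|^p\lesssim1$. Since $G$ vanishes on a fraction $\nu$ of $B$, \eqref{Eq:Sob} gives $\fint_BG\lesssim1/\nu$. Thus
\begin{equation}\label{Eq:Shrink}
\mu(B\cap\{f_{1/2}<2\theta\})\lesssim\frac{\mu(B)}{\nu\,|\log(3\theta)|}.
\end{equation}

Put $k_j:=(1+2^{-j})\theta$, $B_j:=\frac12(1+2^{-j})B$, $\tau_j:=1-2^{-j-1}$, and $E_j:=B_j\cap\{f_{\tau_j}<k_j\}$. By \eqref{Eq:h} and monotonicity, there is $\tau\in[\tau_j,\tau_{j+1}]$ at which the differential inequality holds and $\int_{B_j\cap\{f_\tau<k_j\}}h_\tau\leq2^{j+2}\theta^p\mu(E_j)$. Let $\phi_j$ be a cutoff of $B_{j+1}$ in $B_j$. Testing with $(k_j-f_\tau)_+\phi_j^p$ gives
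\[
r^p\int\big|\nabla[(k_j-f_\tau)_+\phi_j]\big|^p\lesssim2^{jp}\,\theta^p\,\mu(E_j).
\]
On $E_{j+1}$ we have $k_j-f_\tau\geq2^{-j-1}\theta$. By \eqref{Eq:Sob}, the numbers $y_j:=\mu(E_j)/\mu(B)$ therefore satisfy $y_{j+1}\leq C^{j+1}y_j^\chi$. They tend to zero if $y_0$ is small enough, which \eqref{Eq:Shrink} ensures for small $\theta$.
\end{proof}

\begin{proposition}[Two-sided bounds]\label{Pr:Bounds}
There is a structural $C_0\geq2$ with the following property. If $f$ is a bounded probability density vanishing outside $B(o,r)$, then $u:=\sfh_\bullet f$ satisfies
\begin{equation}\label{Eq:B}
C_0^{-1}\,1_{B(o,R/C_0)}\leq V(o,R)\,u(t)\leq C_0\,1_{B(o,C_0R)},\qquad R:=R(o,t),
\end{equation}
whenever $R\geq C_0r$.
\end{proposition}

\begin{proof}
Let $\varrho\geq2r$ and normalize at time $T(o,\varrho)$. Suppose $t\leq1$ and $u(t)$ vanishes outside $B(o,1)$. Lemma \ref{Le:MV} with $\rho=t^{1/\beta}$ gives $u(t)\lesssim t^{-N/\beta}$. By Lemma \ref{Le:Prop}, the support advances by at most $Ct^{1/\beta}$ during $[t,2t]$. Start from a time $2^{-k}c$ so small that the support lies in $B(o,3/4)$, and sum the geometric series. For small structural $c$ we obtain $u(c)\lesssim1_{B(o,1)}$. Undoing the normalization and taking $\varrho=R(o,t/c)$ proves the upper bound whenever $R(o,t)\geq2r$.

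Now normalize at any such time $t$. Then $u(1)\leq C\,1_B$ for $B:=B(o,C)$, where $C\geq2$. As the mass is one, $u(1)\geq c_0$ on a fraction $\nu$ of $B$, for structural $c_0$ and $\nu$. Apply Lemma \ref{Le:Growth} to
\[
f_\tau:=\big[U(s_1\tau)/c_0\big]^m,\qquad h_\tau:=C^p\,c_0^{-1-\delta}\,(\partial_sU)(s_1\tau).
\]
The differential inequality follows from \eqref{Eq:U}, and the integral in \eqref{Eq:h} is at most $C^pc_0^{-\delta}/s_1$. Hence $U(s_1)\gtrsim1$ on $B(o,1)$ for a large structural $s_1$. By \eqref{Eq:R}, this is the lower bound at time $e^{s_1}t$.
\end{proof}

Writing $R_s:=R(o,e^s)$, we may restate \eqref{Eq:B} as
\begin{equation}\label{Eq:BU}
C_0^{-1}\,1_{B(o,R_s/C_0)}\leq R_s^{-p/\delta}\,U(s)\leq C_0\,1_{B(o,C_0R_s)}.
\end{equation}

\begin{lemma}[Harnack inequality with constant close to one]\label{Le:Harnack}
There is a structural $C_1$ with the following property. Suppose \eqref{Eq:BU} holds on a half-line. Then for a.e.~$s$ in that half-line, every $\kappa\in(0,1/2]$, and every ball $B$ centered at $o$ of radius at most $\kappa^{C_1}R_s$,
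\[
\sup_BU(s)\leq e^\kappa\inf_BU(s+\kappa).
\]
\end{lemma}

\begin{proof}
Normalize so that $s=0$, and assume \eqref{Eq:U} holds at this time. During $[0,1]$ we have $U\lesssim1$ on $M$ and $U\gtrsim1$ on $B(o,1/C_0)$. With small structural $c$ and $c'$, put $\eps:=c\kappa$, $r_j:=4^{-j}c'\eps$, $s_j:=(1-2^{-j})\kappa$, and
\[
\lambda_j^+:=\sup_{B(o,r_j)}U(0)^m,\qquad\lambda_j^-:=\inf_{B(o,r_j)}U(s_j)^m,\qquad\omega_j:=\lambda_j^+-\lambda_j^-.
\]
Suppose $\omega_j\geq\eps$. We apply Lemma \ref{Le:Growth} on $B(o,r_j/2)$ with $\nu=1/2$.

If $U(0)^m\leq\lambda^+_j-\omega_j/2$ on half of this ball, take the constant family $f_\tau:=2(\lambda_j^+-U(0)^m)/\omega_j$. Since $-\Delta_pU^m\leq U/\delta$, we may take $h\lesssim r_j^p\eps^{1-p}$. Otherwise take
\[
f_\tau:=2\big[U(s_j+\tau(s_{j+1}-s_j))^m-\lambda_j^-\big]/\omega_j.
\]
Since $\Delta_pU^m\leq\partial_sU$, we may take $h$ with $\int_0^1h_\tau\dd\tau\lesssim r_j^p\eps^{1-p}\,2^j/\kappa$. In both cases \eqref{Eq:h} holds for small $c'$, and we get $\omega_{j+1}\leq(1-\theta/2)\,\omega_j$.

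Hence $\omega_j<\eps$ for some $j\lesssim\log(1/\kappa)$. Then $r_j\geq\kappa^{C_1}$ for a structural $C_1$. As $\lambda_j^-\gtrsim1$, we have $\lambda_j^+\leq e^{m\kappa}\lambda_j^-$ if $c$ is small.
\end{proof}

\section{Loss of memory}

\subsection{A parabolic Picone inequality}
Let $Z_1$ and $Z_2$ be the logarithmic forms of two solutions. The number $\Gamma$ from Lemma \ref{Le:Kato} for $v_i=Z_i(s)^m$ is the rate of $L^1$-dissipation:
\begin{equation}\label{Eq:Gamma}
\Gamma(s)=-e^{s/\delta}\,\frac{\mathrm d}{\mathrm ds}\Big[e^{-s/\delta}\int(Z_1-Z_2)_+\Big].
\end{equation}
Let $Y:=Z_1\vee Z_2$, and let $Z$ be one of $Z_1$, $Z_2$, and $Z_1\wedge Z_2$. Let $\eps(s)$ be a positive multiple of $e^{-s}$. Define
\[
q:=1-(Z/Y)^\delta,\qquad\psi:=(1-q/\eps)_+,\qquad\scrN:=\{0<q<\eps\},
\]
with $q:=1$ on $\{Z=0\}$. We only consider times at which $\eps\leq1/2$. On the layer $\scrN$ we have $Z=Z_1\wedge Z_2>0$ and $Y\lesssim Z$. There we put
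\[
\xi_i:=\nabla\log Z_i^m,\qquad Q:=(A(\xi_1)-A(\xi_2))\cdot(\xi_1-\xi_2),
\]
and we note that $Z^m|\xi_i|\leq|\nabla Z_i^m|$.

\begin{lemma}[Picone inequality]\label{Le:Picone}
For a.e.~such $s$ and every $\phi\in\scrF+\R$ with $0\leq\phi\leq1$,
\begin{align*}
&\int\phi^2Z^{m+1}\,\partial_s(\psi^2)+\frac c{\eps^2}\int_\scrN\phi^2Z^{mp}\,Q\\
&\qquad\leq C\int_\scrN Z^{mp}\,(|\xi_1|+|\xi_2|)^{p-2}\,|\nabla\phi|^2+\frac C\eps\,\Vert Z\Vert_\infty^m\,\Gamma.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{Le:Kato}, each $W\in\{Y,Z\}$ solves \eqref{Eq:U} up to a controlled error:
\[
\Big|\int\Big(\partial_sW-\frac W\delta\Big)\varphi+\int A(\nabla W^m)\cdot\nabla\varphi\Big|\leq\Gamma\,\Vert\varphi\Vert_\infty\quad\text{for }0\leq\varphi\in\scrF.
\]
Put $\Xi:=\phi^2\psi Z^{mp}$ and $\varphi_W:=\Xi\,W^{-1-\delta}$, extended by zero to $\{Z=0\}$. Up to the factor $\phi^2$, this is a one-homogeneous Lipschitz function of $(Z^m,Y^m)$. Hence $\varphi_W\in\scrF$, and $0\leq\varphi_W\leq Z^m$. We use $\varphi_W$ as test function and subtract the expression for $Z$ from that for $Y$. This gives
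\[
\mathrm I+\mathrm{II}\geq-2\,\Vert Z\Vert_\infty^m\,\Gamma,
\]
where $\mathrm I$ collects the first integrals and $\mathrm{II}$ the second ones. Only $\{\psi>0\}$ contributes.

We have $\partial_sq=\delta(1-q)(\partial_sY/Y-\partial_sZ/Z)$ and $\partial_sq+q=\eps\,\partial_s(q/\eps)$. Since $\partial_sZ\geq0$,
\begin{align*}
\mathrm I&=\int\phi^2\psi Z^{m+1}\Big[(1-q)\Big(\frac{\partial_sY}Y-\frac1\delta\Big)-\Big(\frac{\partial_sZ}Z-\frac1\delta\Big)\Big]\\
&=\int\phi^2\psi Z^{m+1}\Big[\frac{\partial_sq+q}\delta-q\,\frac{\partial_sZ}Z\Big]\leq-\frac\eps{2\delta}\int\phi^2Z^{m+1}\,\partial_s(\psi^2).
\end{align*}

With $\xi_W:=\nabla\log W^m$, we have $A(\nabla W^m)\cdot\nabla\varphi_W=A(\xi_W)\cdot\nabla\Xi-(p-1)|\xi_W|^p\,\Xi$. As $\nabla\Xi=p\,\Xi\,\xi_Z+Z^{mp}\nabla(\phi^2\psi)$,
\begin{align*}
\mathrm{II}&=\int Z^{mp}\,(A(\xi_Y)-A(\xi_Z))\cdot\nabla(\phi^2\psi)\\
&\qquad-\int\Xi\,\big[(p-1)|\xi_Y|^p-p\,A(\xi_Y)\cdot\xi_Z+|\xi_Z|^p\big].
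\end{align*}
The last bracket is nonnegative by Young's inequality. The first integrand vanishes a.e.~outside $\scrN$, and on $\scrN$ we have $\nabla\psi=-\delta(1-q)(\xi_Y-\xi_Z)/(m\eps)$. Thus
\[
\mathrm{II}\leq-\frac\delta{2m\eps}\int_\scrN\phi^2Z^{mp}\,Q+2\int_\scrN\phi\,Z^{mp}\,|A(\xi_1)-A(\xi_2)|\,|\nabla\phi|.
\]
By \eqref{Eq:A}, $|A(\xi_1)-A(\xi_2)|^2\lesssim(|\xi_1|+|\xi_2|)^{p-2}Q$. Apply Young's inequality to the last term and multiply by $2\delta/\eps$.
\end{proof}

\subsection{A lower bound for the dissipation}
Let $U_1$ and $U_2$ be the logarithmic forms of two solutions of mass one. For $a\in[0,1]$ put
\[
D_a(s):=e^{-s/\delta}\int\big(U_1(s)-U_2(s+a)\big)_+.
\]
Each $D_a$ is nonincreasing with values in $[0,1]$, and $2D_0(\log t)=\Vert u_1(t)-u_2(t)\Vert_1$.

\begin{proposition}[Definite dissipation]\label{Pr:Diss}
There is a structural $C_2$ with the following property. Let $D\in(0,1/2]$ and $S:=C_2\log(1/D)$. Suppose $U_1$ and $U_2$ obey \eqref{Eq:BU} for every $s\geq s_0-S$, and $D_0(s_0+S)\geq D$. Then
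\begin{equation}\label{Eq:Diss}
\int_0^1\big[D_a(s_0-S)-D_a(s_0+S)\big]\dd a\geq e^{-4S}.
\end{equation}
\end{proposition}

\begin{proof}
Normalize so that $s_0=0$, and suppose \eqref{Eq:Diss} fails. Put $L:=C_3\log(1/D)$. We first choose $C_3$ large and then $C_2$ much larger than $C_3$. All other constants are independent of these two.

We write $\scrO$ for any nonnegative quantity bounded by $e^{CL-cS}$. This class is stable under fixed positive powers and under multiplication by $e^{CL}$, in particular by $1/D$. Enlarging $C_2$ makes each of the finitely many $\scrO$ below smaller than any prescribed structural multiple of $D^{m+1}$.

By \eqref{Eq:BU}, \eqref{Eq:R}, \eqref{Eq:U}, and $\int U_i(s)=e^{s/\delta}$, for $s\leq L+1$ we have
\begin{equation}\label{Eq:Crude}
U_i(s)\leq e^{CL},\qquad\int U_i(s)^{m+1}+\int|\nabla U_i(s)^m|^p\leq e^{CL+s/\delta}.
\end{equation}
Choose $a_0=cD\leq1$ with $e^{a_0/\delta}-1\leq D/2$. Given $a\in[0,a_0]$, put $Z_1:=U_1$ and $Z_2:=U_2(\cdot+a)$. Then $Z_2\geq U_2$, and $Z_2-U_2$ has mass at most $e^{s/\delta}D/2$. Therefore
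\begin{equation}\label{Eq:Both}
\int(Z_i-Z_j)_+\geq D/2\quad\text{for }s\in[0,L]\text{ and }\{i,j\}=\{1,2\}.
\end{equation}
Set $\eps(s):=e^{-2S-s}$, so that $e^{-3S}\leq\eps\leq e^{-S}$ on $[-S,L]$. Below, $\psi$ and $\scrN$ refer to this $\eps$ and to $Z:=Z_1\wedge Z_2$.

\smallskip
\textit{Claim} A. Every subinterval of $[0,a_0]$ of length $a_0/3$ contains a number $a$, which we call \emph{good}, such that
\begin{equation}\label{Eq:Good}
\int_{-S}^L\frac\Gamma\eps\dd s+\sup_{s\in[0,L]}\int Z^{m+1}\psi^2+\int_0^L\frac1{\eps^2}\int_\scrN Z^{mp}\,Q\dd s=\scrO.
\end{equation}

By \eqref{Eq:Gamma} and the failure of \eqref{Eq:Diss}, the integral over $a$ of the first term is at most $e^{3S+L/\delta-4S}=\scrO$. Next, put $G_i:=U_i^{m+1}$ and
\[
J(a):=\int_{-S}^L\int_{\{\psi>0\}}\big[G_1'(s)+G_2'(s+a)\big]\dd s,
\]
where primes denote time derivatives. On $\{\psi>0\}$, writing $s':=s+a$, we have
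\[
|G_1(s)-G_2(s')|\leq Ce^{-S}\min\{G_1(s),G_2(s')\}.
\]
Fix a point of $M$ and use $(s,s')$ as variables. Since $G_1$ is nondecreasing, for fixed $s'$ the integral of $G_1'(s)$ over all $s$ obeying this constraint is at most $2Ce^{-S}G_2(s')$. The same holds with the roles exchanged. By \eqref{Eq:Crude},
\[
\int_0^{a_0}J(a)\dd a\lesssim e^{-S}\int_{-S}^{L+1}\int(G_1+G_2)\dd s=\scrO.
\]
By Markov's inequality, each interval of length $a_0/3$ contains some $a$ for which $J(a)$ and the first term of \eqref{Eq:Good} are $\scrO$. Lemma \ref{Le:Picone} with $\phi=1$ gives
\[
\frac{\mathrm d}{\mathrm ds}\int Z^{m+1}\psi^2+\frac c{\eps^2}\int_\scrN Z^{mp}\,Q\leq\int\psi^2\,\partial_s(Z^{m+1})+e^{CL}\,\frac\Gamma\eps.
\]
Integrate from $-S$. The initial value is at most $e^{CL-S/\delta}=\scrO$ by \eqref{Eq:Crude}, and the first term on the right contributes at most $J(a)$. This proves Claim A.

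\smallskip
\textit{Claim} B. The case $p\leq2$ leads to a contradiction.

Fix a good $a$ and a time $s\in[0,1]$ with $\eps^{-2}\int_\scrN Z^{mp}Q=\scrO$. At this time define
\[
\zeta:=(1-\psi)\operatorname{sgn}(Z_1-Z_2).
\]
On $\{Y>0\}$, this is a Lipschitz function of $Z_1^m/(Z_1^m+Z_2^m)$, with $|\nabla\zeta|\lesssim\eps^{-1}|\xi_1-\xi_2|\,1_\scrN$. By \eqref{Eq:A}, H\"older's inequality, and \eqref{Eq:Crude},
\[
\int Y^{mp}|\nabla\zeta|^p\lesssim\Big[\frac1{\eps^2}\int_\scrN Z^{mp}Q\Big]^{p/2}\Big[\int_\scrN Z^{mp}(|\xi_1|+|\xi_2|)^p\Big]^{1-p/2}=\scrO.
\]
We have $Y\gtrsim1$ on $B':=B(o,1/C_0)$. Letting $\bar\zeta$ be the mean of $\zeta$ on $B'$, \eqref{Eq:Sob} yields $\int_{B'}|\zeta-\bar\zeta|^p=\scrO$.

We extend this estimate up to the free boundary by looking backwards in time. By \eqref{Eq:BU} and \eqref{Eq:R}, there is a structural $s_*<0$ with $Z_i(s_*)\lesssim1_{B'}$ for $i=1,2$; we may assume $s_*\geq-S$. Apply \eqref{Eq:Local} between the logarithmic times $s_*$ and $s$, with the time-independent function $\phi=\zeta-\bar\zeta$. Since $Z_i(s')\leq Y(s)$ for $s'\leq s$, we get
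\[
\int|\zeta-\bar\zeta|^p\,Z_i(s)^{m+1}\lesssim\int_{B'}|\zeta-\bar\zeta|^p+\int Y(s)^{mp}\,|\nabla\zeta|^p=\scrO.
\]
To justify this choice of $\phi$, first replace $\zeta$ by $\zeta\min\{(kY(s)^m-1)_+,1\}\in\scrF$. The additional error is a multiple of $\int_{\{0<Y^m<2/k\}}|\nabla Y^m|^p$, which vanishes as $k\to\infty$.

Suppose $\bar\zeta\leq0$. Then $\int_{\{\zeta=1\}}Z_1^{m+1}=\scrO$. The support of $Z_1(s)$ has measure at most $C$, so $\int_{\{\zeta=1\}}Z_1=\scrO$. On $\{\zeta<1\}$ we have $(Z_1-Z_2)_+\lesssim\eps Z_1$. Hence $\int(Z_1-Z_2)_+=\scrO$, contradicting \eqref{Eq:Both}. The case $\bar\zeta\geq0$ is symmetric.

\smallskip
From now on let $p>2$. Put $B:=B(o,2eC_0)$, so that $Z_1(0)$ and $Z_2(0)$ are bounded by $C\,1_{B/2}$.

\smallskip
\textit{Claim} C. If $a$ is good, $s\in[L/2,L]$, and $\{i,j\}=\{1,2\}$, then $B\cap\{Z_i(s)>Z_j(s)\}$ has positive measure.

Apply Lemma \ref{Le:Picone} with $Z_j$ in place of $Z$, with $\eps/2$ in place of $\eps$, and with a $1$-Lipschitz cutoff $\phi$ of $B/2$ in $B$. Denote the resulting objects by $\tilde\psi$ and $\tilde\scrN$. On $\tilde\scrN$ we have $Z_j=Z_1\wedge Z_2$ and $\psi\geq1/2$. So \eqref{Eq:Good} and \eqref{Eq:Crude} give $\int_{\tilde\scrN}Z_j^{mp}=\scrO$ throughout $[0,L]$. By H\"older's inequality,
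\[
\int_{\tilde\scrN}Z_j^{mp}(|\xi_1|+|\xi_2|)^{p-2}\leq\Big[\int_{\tilde\scrN}Z_j^{mp}\Big]^{2/p}\Big[\int\big(|\nabla Z_1^m|+|\nabla Z_2^m|\big)^p\Big]^{1-2/p}=\scrO.
\]
Put $\Psi:=1-\tilde\psi^2$. Integrating the lemma over $[0,s]$ and dropping the nonnegative initial term, we obtain
\begin{equation}\label{Eq:Static}
\int\phi^2\,\Psi(s)\,Z_j(s)^{m+1}\geq\int\phi^2\int_0^s\Psi\,\partial_{s'}(Z_j^{m+1})\dd s'-\scrO.
\end{equation}
As $Z_i$ is nondecreasing, $\Psi(s')=1$ as long as $Z_j(s')\leq(1-e^{-S})^{1/\delta}Z_i(0)$. On the other hand, \eqref{Eq:BU} and \eqref{Eq:R} give $Z_j(s)\geq Z_i(0)$ on $B$ if $C_3$ is large. Thus $Z_j$ has passed this threshold by time $s$, and the right-hand side of \eqref{Eq:Static} is at least
\begin{align*}
&\int\big[(1-e^{-S})^{(m+1)/\delta}Z_i(0)^{m+1}-Z_j(0)^{m+1}\big]_+-\scrO\\
&\qquad\geq\int_B\big(Z_i(0)-Z_j(0)\big)_+^{m+1}-\scrO\geq cD^{m+1}-\scrO>0.
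\end{align*}
Here we used \eqref{Eq:Both} and Jensen's inequality. Since $\Psi Z_j^{m+1}$ vanishes on $\{Z_i\leq Z_j\}$, Claim C follows.

\smallskip
\textit{Claim} D. The case $p>2$ leads to a contradiction.

Choose good numbers $a\leq a_0/3$ and $a'\geq2a_0/3$. Put
\[
b:=a_0/6,\qquad\kappa:=b\min\{1/2,\,p/(4\beta\delta)\},\qquad\iota(s):=\inf_BU_2(s).
\]
Note that $\kappa\asymp D$, while $R_s\gtrsim D^{-C_3/(2\beta)}$ for $s\geq L/2$. For large $C_3$, Lemma \ref{Le:Harnack} therefore applies on $B$ at a.e.~time $s\geq L/2$. We use Claim C for $a'$, the lemma for $U_1$, Claim C for $a$, and the lemma for $U_2$, in this order. For a.e.~$s\in[L/2,L-1]$ this gives
\begin{align*}
\iota(s+a')&\leq\sup_BU_1(s)\leq e^\kappa\inf_BU_1(s+\kappa)\\
&\leq e^\kappa\sup_BU_2(s+\kappa+a)\leq e^{2\kappa}\,\iota(s+2\kappa+a).
\end{align*}
The function $\iota$ is nondecreasing and $a'-a-2\kappa\geq b$. Hence $\iota(s+b)\leq e^{2\kappa}\iota(s)$ for a.e.~$s\in[L/2+1,L-1]$, and iteration yields
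\[
\frac{\iota(L-1)}{\iota(L/2+2)}\lesssim e^{\kappa L/b}\leq e^{pL/(4\beta\delta)}.
\]
However, $\iota(s)\asymp R_s^{p/\delta}$ for $s\geq L/2$ by \eqref{Eq:BU}. By \eqref{Eq:R}, the same quotient is at least $c\,e^{pL/(2\beta\delta)}$. This is impossible for large $C_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
By contraction we may assume $f_1$ and $f_2$ are bounded. Both solutions then obey \eqref{Eq:BU} for $s\geq s_1:=\log T(o,C_0r)$. We may assume $R(o,t)\geq2C_0r$ and that $D:=\min\{D_0(\log t),1/2\}$ is positive. Proposition \ref{Pr:Diss} applies to every subinterval of $[s_1,\log t]$ of length $2S$. Since $\int_0^1D_a\dd a$ is nonincreasing with values in $[0,1]$, at most $e^{4S}$ such intervals have disjoint interiors. Therefore
\[
p\log\frac{R(o,t)}{C_0r}\leq\log t-s_1\leq2S\,(e^{4S}+1)\leq D^{-C}.
\]
As $\Vert\sfh_tf_1-\sfh_tf_2\Vert_1\leq4D$, this proves \eqref{Eq:Main}.
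\end{proof}

\subsection{Necessity of the logarithm}
For real $n\geq1$ put $\beta_n:=p+n\delta$. The radial form of \eqref{Eq:L} in dimension $n$ has the explicit solutions
\begin{equation}\label{Eq:Explicit}
b(t,r)=t^{-n/\beta_n}\big[k_0-k_1(t^{-1/\beta_n}r)^{p'}\big]_+^\gamma,\qquad A(\partial_rb^m)=-\frac{r\,b}{\beta_nt},
\end{equation}
where $k_1=\delta\beta_n^{-1/(p-1)}/(mp)$ and $k_0>0$ is free.

\begin{proof}[Proof of Proposition \ref{Pr:Sharp}]
Since $p/p'-1=p-2$, we can choose $n\in(p',p)$ with $\alpha(n/p'-1)>1$. Let $\mu$ have a smooth, even, positive density on $\R$ that equals $|x|^{n-1}$ for $|x|\geq1$. As $1<n<p$, this is a Muckenhoupt $A_p$-weight, so \eqref{VD} and \eqref{PI} hold \cite[Ch.~15]{HKM}. In this proof constants may depend on $\mu$.

Let $b_\lambda$ be the function \eqref{Eq:Explicit} with $\int_0^\infty b_\lambda\,r^{n-1}\dd r=\lambda$. Its constant $k_0$ is proportional to a positive power of $\lambda$. For small $D>0$ put $\eta:=D^{n/p'}$ and
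\[
v(t,x):=\min\big\{b_{1/2\pm D}(t,|x|),\,b_{1/2-2D}(t,0)\big\}\quad\text{for }\pm x\geq0.
\]
This function is constant on an interval $I_t$ around the origin whose endpoints have modulus comparable to $D^{1/p'}t^{1/\beta_n}$. Choose $t_0$ with $[-1,1]\subset I_{t_0}$, and let $t\geq t_0$. The masses of $v(t)$ on the two half-lines are $1/2\pm D+O(\eta)$. The defect $\partial_tv-\Delta_pv^m$ consists of $\partial_tv$ on $I_t$ and of two atoms at the endpoints. By \eqref{Eq:Explicit}, its total variation is $O(\eta/t)$.

Let $f_1:=v(t_0)/\Vert v(t_0)\Vert_1$ and let $f_2$ be its mirror image. The test function in the proof of Lemma \ref{Le:Kato} is continuous and bounded by one, so that proof gives
\[
\Vert\sfh_tf_1-v(t_0+t)\Vert_1\lesssim\eta\,\big[1+\log(1+t/t_0)\big].
\]
Take $t=t_0\exp(cD/\eta)$ with $c$ small. Comparing masses on the positive half-line, we find $\Vert\sfh_tf_1-\sfh_tf_2\Vert_1\geq D$. The data are supported in a ball of radius $r\asymp t_0^{1/\beta_n}$, and $R(0,t)\asymp t^{1/\beta_n}$. Thus \eqref{Eq:Main} would imply $D=O(D^{\alpha(n/p'-1)})$ as $D\to0$, which is false.
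\end{proof}

\section{Barenblatt solutions and $p$-Brownian motion}

\subsection{Existence, uniqueness, and two-sided bounds}

\begin{proof}[Proof of Theorem \ref{Th:Baren}]
Let $f_k$ be the uniform density on $B(x,1/k)$. By Theorem \ref{Th:Main}, $\sfh_tf_k$ is a Cauchy sequence in $L^1$ for every $t>0$. Its limit $w^x(t)$ obeys \eqref{Eq:B} with $o=x$ for every $t>0$, and $w^x(t+s)=\sfh_tw^x(s)$. Hence $w^x$ is a Barenblatt solution. The estimate for two poles follows from \eqref{Eq:Main} in the limit.

Given a probability density $f$, apply \eqref{Eq:Main} to $f_k$ and the normalized restriction of $f$ to $B(x,r)$. By contraction,
\begin{equation}\label{Eq:Attr}
\Vert\sfh_tf-w^x(t)\Vert_1\leq2\int_{M\setminus B(x,r)}f+C\,\Big[\log\Big(2+\frac{R(x,t)}r\Big)\Big]^{-\alpha}.
\end{equation}
Letting $t\to\infty$ and then $r\to\infty$ proves attraction. If $w$ is any Barenblatt solution with pole $x$, take $f=w(s)$, so that $\sfh_tf=w(t+s)$. Letting $s\to0$ and then $r\to0$ gives $w=w^x$.
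\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Char}]
We have $1_{B(x,r)}\leq V(x,r)\,\sfb^x_r\leq2^\gamma\,1_{B(x,2r)}$. Under \eqref{VD}, the bounds in (ii) are therefore equivalent to \eqref{Eq:B}, up to changing constants. So (i) implies (ii).

Assume (ii), and let constants depend on $p$, $m$, and the constant in (ii). Integrating the lower bound gives $V(x,\lambda r)\lesssim V(x,r)$ for all $x$ and $r$, where $\lambda=(3/2)^{1/p'}>1$. This implies \eqref{VD}, and hence \eqref{Eq:B}.

Let $f$ be smooth. Test the equation for $w^x$ with $|f-f(x)|$, cut off outside the support. Since the support shrinks to $x$ as $t\to0$,
\[
\int|f-f(x)|\,w^x(t)\leq\int_0^t\int|\nabla w^x(s)^m|^{p-1}\,|\nabla f|\dd s.
\]
Write $R=R(x,s)$ and $V=V(x,R)$. By \eqref{Eq:Energy} and \eqref{Eq:B}, $\int|\nabla w^x(s)^m|^p\lesssim s^{-1}V^{-m}$. Moreover, $(sV^m)^{-1/p'}V^{1/p}=R/s$. By H\"older's inequality, the inner integral is at most
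\[
C\,\frac Rs\,\Big[\fint_{B(x,C_0R)}|\nabla f|^p\Big]^{1/p}.
\]
Let $B$ be a ball of radius $r$ containing $x$, and take $t=T(x,2C_0r)$. Then $w^x(t)\gtrsim1/\mu(B)$ on $B$. Split $(0,t)$ into the intervals on which $R(x,s)$ doubles. By \eqref{VD}, each has bounded measure with respect to $\mathrm ds/s$. We obtain
\[
\fint_B|f-f(x)|\lesssim r\sum_{k\geq0}2^{-k}\,\Big[\fint_{B(x,2^{1-k}C_0^2r)}|\nabla f|^p\Big]^{1/p}.
\]
Average over $x\in B$. By Jensen's inequality, Fubini's theorem, and \eqref{VD}, the average of each bracket raised to $1/p$ is at most $C[\fint_{3C_0^2B}|\nabla f|^p]^{1/p}$. This proves \eqref{PI}.
\end{proof}

\subsection{Applications}

\begin{theorem}[Riemannian $p$-Brownian motion]\label{Th:pBM}
Let $m=1$ and $p\geq4$. For every $o\in M$ there is a $p$-Brownian motion starting at $o$.
\end{theorem}

\begin{proof}
As in \cite{BR}, we combine a second order estimate with the superposition principle. Let $u:=w^o$ and fix a finite time horizon. Up to that time, $u$ is supported in a compact set, on which constants may now depend. Choose finitely many smooth divergence-free vector fields spanning the tangent spaces near this set. Let $\Theta_h$ be the flow of one of them.

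For small $h$, the function $u_h:=u\circ\Theta_h$ solves \eqref{Eq:L} for the same measure and the pulled back metric. Its flux differs from $A(\nabla u_h)$ by $O(|h||\nabla u_h|^{p-1})$. Testing the difference of the equations with $u_h-u$ and using \eqref{Eq:A},
\[
\frac{\mathrm d}{\mathrm dt}\Vert u_h-u\Vert_2^2+c\int(|\nabla u_h|+|\nabla u|)^{p-2}\,|\nabla u_h-\nabla u|^2\leq Ch^2\int|\nabla u|^p.
\]
Put $G:=|\nabla u|^{p/2}$. The integral on the left controls $\Vert G\circ\Theta_h-G\Vert_2^2$, up to a multiple of the right-hand side. Dividing by $h^2$ and letting $h\to0$ gives
\[
\int_t^{2t}\!\!\int|\nabla G|^2\lesssim\int|\nabla u(t)|^2+\int_t^{2t}\!\!\int|\nabla u|^p.
\]
Write $R=R(o,t)$, $V=V(o,R)$, and $\Lambda:=1/(RV)$, so that $t\Lambda^{p-2}=R^2$. By \eqref{Eq:B} and \eqref{Eq:Energy}, during $[t,2t]$ we have $u\lesssim1/V$ and $\int_{\{u>0\}}|\nabla u|^q\lesssim V\Lambda^q$ for $q\in[0,p]$. Hence the last display is at most $CV\Lambda^2$. Since $\sfa=G^{2-4/p}$ and $p\geq4$, we have $|\nabla\sfa|\lesssim|\nabla u|^{(p-4)/2}|\nabla G|$. Therefore
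\[
\int_t^{2t}\!\!\int u\,\sfa\lesssim R^2,\qquad\int_t^{2t}\!\!\int u\,|\nabla\sfa|\lesssim\frac1V\,(tV\Lambda^{p-4})^{1/2}\,(V\Lambda^2)^{1/2}=R.
\]
By \eqref{Eq:R}, these bounds are summable over dyadic times tending to zero.

An integration by parts now shows that $u$ solves the Fokker--Planck equation of $\sfa\Delta+\nabla\sfa\cdot\nabla$. Trevisan's superposition principle \cite[Thm.~2.5]{Trevisan} states that a weakly continuous probability solution of a Fokker--Planck equation on $\R^k$, against which the coefficients are integrable, is the marginal curve of a solution to the martingale problem. Apply it after embedding $M$ as a closed submanifold of some $\R^k$. The process stays on $M$ because its marginals do and its paths are continuous. Concatenating over unit time intervals completes the proof.
\end{proof}

The next result holds for all $p$ and $m$ in \eqref{Eq:L}. It applies in particular to every Leibenson process.

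\begin{corollary}[Radial process and exit times]\label{Cor:Radial}
Let $M$ be noncompact, and let $X$ be a continuous process with marginals $w^o(t)\,\mu$. Let $\tau_r$ be its first exit time from $B(o,r)$. Then a.s., $\sfd(o,X_t)\leq C_0R(o,t)$ for every $t$, and $\tau_r\gtrsim T(o,r)$. Moreover,
\[
\mathbf E\big[\sfd(o,X_t)\big]\asymp R(o,t),\qquad\mathbf P[\tau_r>t]\lesssim\frac{V(o,r)}{V(o,R(o,t))}.
\]
\end{corollary}

\begin{proof}
We argue as Braun \cite{Braun} does on $\R^n$. The pathwise bound holds at rational times by \eqref{Eq:B}, hence at all times. It gives $\tau_r\geq T(o,r/C_0)$. Again by \eqref{Eq:B},
\[
\mathbf P[\tau_r>t]\leq\mathbf P[X_t\in B(o,r)]\leq C_0\,V(o,r)/V(o,R(o,t)).
\]
On a connected noncompact manifold, \eqref{VD} implies reverse doubling. So the right-hand side is at most $1/2$ for $r=cR(o,t)$, which bounds the expectation from below.
\end{proof}

If $M$ is noncompact of dimension $n$, $\Ric\geq0$, and $\mu$ is the volume measure, the corollary reads
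\[
\mathbf E\big[\sfd(o,X_t)\big]\asymp t^{1/\beta_n}\,\Big[\frac{R^n}{V(o,R)}\Big]^{\delta/\beta_n},\qquad R=R(o,t).
\]
The Euclidean radial process has size $t^{1/\beta_n}$. Hence no multiple of it dominates $\sfd(o,X)$ unless $M$ has Euclidean volume growth. A flat cylinder is already a counterexample. The reason is that less volume means higher density, and thus higher diffusivity.

\appendix
\section{Wasserstein estimates and Ricci curvature}

Let $M$ have dimension $n$, let $\mu$ be its volume measure, and keep assuming \eqref{VD} and \eqref{PI}. This covers every closed manifold. Let $b$ be the solution \eqref{Eq:Explicit} of mass one on $\R^n$, and put
\[
\vartheta(t):=\frac1{2n}\int_{\R^n}|z|^2\,b(t,|z|)\dd z.
\]
This is a multiple of $t^{2/\beta_n}$. Let $W_1$ denote the $1$-Wasserstein distance.

\begin{theorem}[Nonlinear characterization of lower Ricci bounds]\label{Th:Ricci}
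Given $K\in\R$, we have $\Ric\geq K$ if and only if for all $x,y\in M$,
\[
W_1\big(w^x(t)\,\mu,w^y(t)\,\mu\big)\leq\big[1-K\vartheta(t)\big]\,\sfd(x,y)+o(\vartheta(t))\quad\text{as }t\to0.
\]
\end{theorem}

\begin{proof}
Put $\rho:=t^{1/\beta_n}$. Error terms may depend on $x$ and $y$. For small $t$ let $v(t):=b(t,\sfd(x,\cdot))$. Since $r=\sfd(x,\cdot)$ satisfies $\Delta r=(n-1)/r+O(r)$, \eqref{Eq:Explicit} gives $\Vert\partial_tv-\Delta_pv^m\Vert_1=O(\rho^2/t)$. By Lemma \ref{Le:Kato},
\[
\Vert\sfh_tv(s)-v(t+s)\Vert_1=O\big((t+s)^{2/\beta_n}\big).
\]
Letting $s\to0$ and using \eqref{Eq:Attr}, we get $\Vert w^x(t)-v(t)\Vert_1=O(\rho^2)$. Let $\pi^x_t$ be the image of $b(t,|z|)\dd z$ under $\exp_x$. The Jacobian of $\exp_x$ is $1+O(\rho^2)$, and all measures involved are supported within distance $O(\rho)$ of $x$. Hence $W_1(w^x(t)\mu,\pi_t^x)=O(\rho^3)$. It remains to treat $\pi^x_t$ and $\pi^y_t$, for which we follow von Renesse--Sturm \cite{vRS} and Ollivier \cite{Ollivier}.

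Assume $\Ric\geq K$. Let $\sigma\colon[0,\ell]\to M$ be a minimizing unit speed geodesic from $x$ to $y$, and let $z$ be a parallel field along it. The curve $\exp_\sigma z$ has length
\[
\ell-\frac12\int_0^\ell\langle\mathrm{Riem}(z,\dot\sigma)\dot\sigma,z\rangle+O(|z|^3).
\]
The law $b(t,|z|)\dd z$ has covariance $2\vartheta\,\mathrm{Id}$. Averaging over it gives $W_1(\pi_t^x,\pi_t^y)\leq\ell-K\vartheta\ell+O(\rho^3)$.

Conversely, suppose $\Ric(e,e)<K$ for a unit vector $e$ at $x$. Let $f$ be a $1$-Lipschitz function that agrees near $x$ with the signed distance to the local hypersurface $\exp_x(e^\perp)$, with $\nabla f(x)=e$. Then $\nabla^2f(x)=0$, and Bochner's formula gives $e\cdot\nabla\Delta f(x)=-\Ric(e,e)$. For $y=\exp_x(\ell e)$ with small $\ell>0$, we thus have $f(y)-f(x)=\ell$ and $\Delta f(y)-\Delta f(x)>-K\ell$. By Taylor expansion,
\[
W_1(\pi^x_t,\pi^y_t)\geq\int f\dd\pi^y_t-\int f\dd\pi^x_t=\ell+\vartheta\,\big[\Delta f(y)-\Delta f(x)\big]+O(\rho^3).
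\]
This violates the asserted inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} M. Agueh, A. Blanchet, J. A. Carrillo, \emph{Large time asymptotics of the doubly nonlinear equation in the non-displacement convexity regime}, J. Evol. Equ. 10 (2010).
\bibitem{AP} E. Audusse, B. Perthame, \emph{Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies}, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005).
\bibitem{BGRR} V. Barbu, S. Grube, M. Rehmeier, M. R\"ockner, \emph{The Leibenson process}, arXiv:2508.12979.
\bibitem{BRR} V. Barbu, M. Rehmeier, M. R\"ockner, \emph{$p$-Brownian motion and the $p$-Laplacian}, arXiv:2409.18744.
\bibitem{BR} V. Barbu, M. R\"ockner, \emph{Probabilistic representation of solutions to the parabolic $p$-Laplace equation}, arXiv:2604.26719.
\bibitem{BC} P. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to analysis and geometry, Johns Hopkins Univ. Press, 1981.
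\bibitem{BG} P. B\'enilan, R. Gariepy, \emph{Strong solutions in $L^1$ of degenerate parabolic equations}, J. Differential Equations 119 (1995).
\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992).
\bibitem{BRVV} V. B\"ogelein, F. Ragnedda, S. Vernier Piro, V. Vespri, \emph{Moser--Nash kernel estimates for degenerate parabolic equations}, J. Funct. Anal. 272 (2017).
\bibitem{Braun} M. Braun, \emph{The radial part of $p$-Brownian motion}, arXiv:2609.11558.
\bibitem{Buser} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971).
\bibitem{Cranston} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. 99 (1991).
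\bibitem{DS} J. I. D\'iaz, J. E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris 305 (1987).
\bibitem{DGV} E. DiBenedetto, U. Gianazza, V. Vespri, \emph{Harnack estimates for quasi-linear degenerate parabolic differential equations}, Acta Math. 200 (2008).
\bibitem{E} T. Elenius, \emph{Characterization of intrinsic parabolic Harnack inequalities for doubly nonlinear equations of slow diffusion type}, arXiv:2610.32496.
\bibitem{EK} T. Elenius, J. Kinnunen, \emph{Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation}, arXiv:2605.27665.
\bibitem{FK} A. Friedman, S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980).
\bibitem{G} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. 182 (1991).
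\bibitem{GPZ} A. Grigor'yan, E. Papageorgiou, H.-W. Zhang, \emph{Asymptotic behavior of the heat semigroup on certain Riemannian manifolds}, in: From classical analysis to analysis on fractals, Birkh\"auser, 2023.
\bibitem{GSS} A. Grigor'yan, J. Sun, P. S\"urig, \emph{Sharp long distance upper bounds for solutions of Leibenson's equation on Riemannian manifolds}, arXiv:2603.27791.
\bibitem{GS} A. Grigor'yan, P. S\"urig, \emph{Finite propagation speed for Leibenson's equation on Riemannian manifolds}, Comm. Anal. Geom. 32 (2024).
\bibitem{GMP} G. Grillo, M. Muratori, F. Punzo, \emph{The porous medium equation with measure data on negatively curved Riemannian manifolds}, J. Eur. Math. Soc. 20 (2018).
\bibitem{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford Univ. Press, 1993.
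\bibitem{KV} S. Kamin, J. L. V\'azquez, \emph{Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat. Iberoam. 4 (1988).
\bibitem{Kendall} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics 19 (1986).
\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).
\bibitem{Ollivier} Y. Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009).
\bibitem{vRS} M.-K. von Renesse, K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy, and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005).
\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Int. Math. Res. Not. (1992).
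\bibitem{Serrin} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964).
\bibitem{S1} P. S\"urig, \emph{Existence results for Leibenson's equation on Riemannian manifolds}, arXiv:2601.20640.
\bibitem{S2} P. S\"urig, \emph{Long time upper bounds for solutions of Leibenson's equation on Riemannian manifolds}, arXiv:2604.23227.
\bibitem{Trevisan} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016).
\bibitem{V} J. L. V\'azquez, \emph{Fundamental solution and long time behavior of the porous medium equation in hyperbolic space}, J. Math. Pures Appl. 104 (2015).
\end{thebibliography}
\end{document}
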